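\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Rips}{\mathscr{R}}
\newcommand{\F}{\mathscr{F}}
\DeclareMathOperator{\coker}{coker}

\title{Persistence by Differences:\\ A Short Proof of the Distributed Persistent Homology Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Yoon and Ghrist that recovers persistent homology from the cosheaf homology of a cover with one-dimensional nerve. Their connecting morphism is shown to be the difference of two lifts of one homology class, and the theorem then follows from a single identity between chains. The proof uses no spectral sequence, total complex, interval decomposition, or induction on the filtration. As the lifts may be chosen independently at each scale, it applies equally to multiparameter and zigzag persistence.
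\end{abstract}

\section{Introduction}

\subsection{Cosheaves and the gluing of persistence}

Homology can be assembled from local pieces. When a complex is covered by patches with no triple overlaps, its homology over a field is the sum of two cosheaf homology groups. One records cycles carried by the patches, and the other records cycles that run across the overlaps. Persistent homology is harder to assemble, because a cycle of the second kind can become one of the first as the complex grows.

Yoon and Ghrist \cite{YG} track this change with a connecting morphism between the two groups, and they prove that the resulting module is the global persistence module. Their morphism is defined by two rules on complementary subspaces, using choices that an induction keeps consistent from each scale to the next. This paper rests on the observation that both rules are instances of one formula, which is valid whether or not the choices are consistent.

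\subsection{Related and prior work}

The cosheaf approach to distributed homology follows Curry, Ghrist, and Nanda \cite{CGN}, and its persistent version originates in Yoon's thesis \cite{Yoon}. The proof in \cite{YG} obtains the connecting morphism from a spectral sequence and fixes the choices by a five-step induction. It then compares both modules with the homology of a total complex, by a check in three cases and two separate proofs of bijectivity \cite[\S\S4.2--4.4, Appendices B--E]{YG}.

Lipsky, Skraba, and Vejdemo-Johansson \cite{LSV} proposed the Mayer--Vietoris spectral sequence for parallel persistence, while Lewis and Morozov \cite{LM} reduce the blowup complex. Torras-Casas \cite{TC} solves the extension problem of the spectral sequence using barcode bases and the total complex; see also \cite{JT}. His method allows nerves of any dimension, which we do not treat.

The ingredients of our proof are classical. Lemmas \ref{exact} and \ref{flag} are the Mayer--Vietoris sequence \cite[\S2.2]{Hatcher} written out on chains. Persistent forms of that sequence appear in \cite{DL,VYP} and, recently, in \cite{Melodia}. Splitting an extension at each index and recording the failure of the splittings to commute is the standard description of extensions of quiver representations \cite{Ringel}. The lifts $\Gamma^i$ and the form of the comparison map $\Phi^i$ come from \cite{YG}. Our contribution is to identify the connecting morphism of \cite{YG} with this failure to commute, which removes the induction and the comparison with a total complex from the argument. No result of these works is assumed below.

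\subsection{Problem statement and results}

The problem is the following.

\smallskip
\textit{Recover the persistence module $\V$ of a covered point cloud by a construction that solves boundary equations only within single patches and single overlaps.}
\smallskip

We attach such a local module $\V_\Psi$ to any family of lifts. Every module produced by the algorithm of \cite[\S4.3]{YG} is of this form, with the same spaces and the same maps.

\begin{Theorem}\label{intro}
Suppose that the cover has one-dimensional nerve and that every simplex of the Rips filtration lies in a patch. Then $\V_\Psi\cong\V$, in every degree, over every field, and for every choice of lifts.
\end{Theorem}

The hypothesis on simplices holds in the whole range of scales treated in \cite{YG}, so this contains the main theorem of that paper.

Section \ref{background} fixes notation. In \S\ref{homology}, local and global homology are expressed as quotients of three nested spaces of chains. In \S\ref{persistence}, we construct $\V_\Psi$ and prove the theorem. Section \ref{application} draws a consequence for filtrations indexed by posets.

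\section{Background}\label{background}

Coefficients lie in a field $\K$, and a degree $n\ge0$ is fixed. The $n$-cycles and $n$-boundaries of a chain complex $C$ are written $Z_n(C)$ and $B_n(C)$.

\subsection{Persistent Homology}

Let $P$ be a finite subset of Euclidean space, and let $\epsilon_1<\dots<\epsilon_N$ be positive scales. The simplices of the \textbf{Rips complex} $\Rips^i$ are the nonempty subsets of $P$ of diameter at most $\epsilon_i$. A \textbf{persistence module} is a sequence of vector spaces and linear maps. The one we wish to compute is induced by the inclusions $\iota^i:\Rips^i\hookrightarrow\Rips^{i+1}$:
\[
\V:\quad H_n(\Rips^1)\xrightarrow{\iota^1_*}H_n(\Rips^2)\xrightarrow{\iota^2_*}\cdots\xrightarrow{\iota^{N-1}_*}H_n(\Rips^N).
\]
An \textbf{isomorphism} of persistence modules is a family of linear isomorphisms, one for each index, that commute with the maps of the two sequences.

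\subsection{Cellular Cosheaves}

Let $\{U_v\}$ be a finite cover of $P$ with ordered index set. We assume that its nerve is a graph, that is, no point lies in three of the sets. The edges $vw$ of the nerve are the pairs $v<w$ with $U_v\cap U_w\ne\emptyset$. The \textbf{patches} $\Rips^i_v$ and \textbf{overlaps} $\Rips^i_{vw}$ are the Rips complexes of $U_v$ and $U_v\cap U_w$ at scale $\epsilon_i$. Put
\[
D^i=\bigoplus_v C_\bullet(\Rips^i_v),\qquad E^i=\bigoplus_{vw}C_\bullet(\Rips^i_{vw}).
\]
The chain map $e:E^i\to D^i$ sends a chain $c$ of $\Rips^i_{vw}$ to $-c$ in the summand $v$ and $c$ in the summand $w$. The chain map $j:D^i\to C_\bullet(\Rips^i)$ adds the components. Both commute with the inclusions from scale $i$ to scale $i+1$.

The \textbf{cellular cosheaf} $\F^i_k$ assigns $H_k(\Rips^i_\sigma)$ to each cell $\sigma$ of the nerve, with maps induced by inclusion. Its chain complex has two terms, $e_*:H_k(E^i)\to H_k(D^i)$. The two \textbf{cosheaf homology} groups we need are therefore
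\begin{align*}
L^i&:=H_0(C_\bullet\F^i_n)=\coker\bigl(H_n(E^i)\to H_n(D^i)\bigr),\\
Q^i&:=H_1(C_\bullet\F^i_{n-1})=\ker\bigl(H_{n-1}(E^i)\to H_{n-1}(D^i)\bigr).
\end{align*}
Inclusion induces maps $f^i:L^i\to L^{i+1}$ and $g^i:Q^i\to Q^{i+1}$, denoted $H_0(\phi^i_n)$ and $H_1(\phi^i_{n-1})$ in \cite{YG}.

\section{Distributed homology}\label{homology}

The local complexes must account for all the simplices, so we require the following.
\begin{equation}\label{cover}
\text{Every simplex of $\Rips^N$ is contained in some $U_v$.}
\end{equation}
Some such condition is necessary: if two points are covered by singletons, the local data never detect the edge between them. Yoon and Ghrist work below an explicit threshold $\epsilon_*>0$.

\begin{Lemma}[\cite{YG}]\label{threshold}
Condition \eqref{cover} holds if $\epsilon_N<\epsilon_*$.
\end{Lemma}

Appendix \ref{appendix} gives the definition of $\epsilon_*$ and the proof. From now on we assume only \eqref{cover}.

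\begin{Lemma}\label{exact}
The sequence $0\to E^i\xrightarrow{e}D^i\xrightarrow{j}C_\bullet(\Rips^i)\to0$ is exact.
\end{Lemma}

\begin{proof}
In each degree the sequence is a direct sum over the simplices of $\Rips^i$, each of which lies in one patch or two. A simplex in one patch contributes $0\to0\to\K\xrightarrow{1}\K\to0$. A simplex in two contributes $0\to\K\to\K^2\to\K\to0$, with maps $t\mapsto(-t,t)$ and $(t,t')\mapsto t+t'$. Both are exact.
\end{proof}

We may thus regard $E^i$ as the subcomplex $\ker j$ of $D^i$ and omit $e$ from the notation. Local chains at all scales now lie in the one complex $D^N$, where they can be added and subtracted. Consider the nested subspaces $T^i\subseteq M^i\subseteq W^i$ given by
\[
T^i=B_n(D^i)+E^i_n,\qquad M^i=Z_n(D^i)+E^i_n,\qquad W^i=\{z\in D^i_n:\partial z\in E^i_{n-1}\}.
\]
Their three quotients are the three groups of interest.

\begin{Lemma}\label{flag}
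The following are well-defined linear surjections with the stated kernels.
\begin{enumerate}
\item[\rm(a)] $\eta^i:W^i\to H_n(\Rips^i)$, sending $z$ to the class of $jz$, with kernel $T^i$.
\item[\rm(b)] $\pi^i:W^i\to Q^i$, sending $z$ to the class of $\partial z$ in $H_{n-1}(E^i)$, with kernel $M^i$.
\item[\rm(c)] $\lambda^i:M^i\to L^i$, sending $u+\alpha$ to the class of $u$ for $u\in Z_n(D^i)$ and $\alpha\in E^i_n$, with kernel $T^i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The chain map $j$ is onto with kernel $E^i$. Hence $jz$ is a cycle exactly when $z\in W^i$, and a boundary exactly when $z\in T^i$.

(b) By definition, $Q^i$ consists of the classes of those cycles of $E^i$ that bound in $D^i$. These cycles are the chains $\partial z$ with $z\in W^i$. The class of $\partial z$ vanishes exactly when $\partial(z-\alpha)=0$ for some $\alpha\in E^i_n$, that is, when $z\in M^i$.

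(c) By definition, $L^i=Z_n(D^i)/\bigl(B_n(D^i)+Z_n(E^i)\bigr)$. The sum $u+\alpha$ determines $u$ modulo $Z_n(D^i)\cap E^i_n=Z_n(E^i)$. So $\lambda^i$ is well defined and onto, and its kernel is $B_n(D^i)+Z_n(E^i)+E^i_n=T^i$.
\end{proof}

The three subspaces grow with $i$, and the three maps are given by the same formulas at every scale. Thus, for $z\in W^i$ and $m\in M^i$,
\begin{equation}\label{natural}
\eta^{i+1}z=\iota^i_*\eta^iz,\qquad \pi^{i+1}z=g^i\pi^iz,\qquad \lambda^{i+1}m=f^i\lambda^im.
\end{equation}

\section{Distributed persistent homology}\label{persistence}

We define the connecting morphism in \S\ref{connecting}. In \S\ref{construction}, we use it to build $\V_\Psi$ and check that the module of \cite{YG} is a special case. The isomorphism with $\V$ is proved in \S\ref{isomorphism}.

\subsection{Connecting morphism via lifts}\label{connecting}

A \textbf{lift} at scale $i$ is a linear map $\Gamma^i:Q^i\to W^i$ with $\pi^i\Gamma^i=\mathrm{id}$. Lifts exist because $\pi^i$ is onto. Choose one at each scale, with no relation imposed between different scales.

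Let $y\in Q^i$. By \eqref{natural}, the chains $\Gamma^iy$ and $\Gamma^{i+1}g^iy$ have the same image $g^iy$ under $\pi^{i+1}$. Their difference therefore lies in $M^{i+1}$, and we define the \textbf{connecting morphism} $\psi^i:Q^i\to L^{i+1}$ by
\begin{equation}\label{psi}
\psi^iy=\lambda^{i+1}\bigl(\Gamma^iy-\Gamma^{i+1}g^iy\bigr).
\end{equation}

These maps are computed locally. To obtain $\Gamma^i$, represent each vector $b$ of a basis of $Q^i$ by a cycle $b^*\in E^i_{n-1}$, and let $\Gamma^ib$ be a solution $\beta\in D^i_n$ of $\partial\beta=b^*$. This is a separate equation in each patch. To evaluate $\lambda^{i+1}$ on a chain $m$, solve $\partial\alpha=\partial m$ for $\alpha\in E^{i+1}_n$, which is a separate equation in each overlap. Then $m-\alpha$ consists of one cycle in each patch, and the classes of these cycles represent $\lambda^{i+1}m$.

\subsection{Construction of the local module}\label{construction}

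Put $s=(-1)^{n+1}$, a sign that serves only to match the convention of \cite{YG}. The local persistence module is
\begin{equation}\label{Psi}
\V_\Psi:\quad L^1\oplus Q^1\xrightarrow{\Psi^1}\cdots\xrightarrow{\Psi^{N-1}}L^N\oplus Q^N,
\qquad \Psi^i(x,y)=(f^ix+s\,\psi^iy,\ g^iy).
\end{equation}

Yoon and Ghrist also define their module by \eqref{Psi}, but they describe $\psi^i$ differently. We recall their description only to confirm that the modules agree. They choose a decomposition $Q^i=A^i\oplus\ker g^i$ and a basis adapted to it. Each basis vector $b$ receives a representing cycle $b^*$ and a chain $\Gamma^ib\in D^i_n$ with $\partial\Gamma^ib=b^*$. Extended linearly, $\Gamma^i$ is a lift. Their induction assigns to $g^ib$, for each basis vector $b\in A^i$, the cycle and chain already assigned to $b$. It completes these vectors to a basis of $Q^{i+1}$, makes arbitrary assignments to the new vectors, and passes to an adapted basis by linearity \cite[\S4.3, Steps 1--4]{YG}. Their lifts therefore satisfy
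\begin{equation}\label{consistent}
\Gamma^{i+1}g^i=\Gamma^i\quad\text{on }A^i.
\end{equation}
Their connecting morphism \cite[\S4.3, Step 5]{YG} is zero on $A^i$. It sends a basis vector $b\in\ker g^i$ to the class in $L^{i+1}$ of the cycle $\Gamma^ib-\alpha$, where $\alpha\in E^{i+1}_n$ and $\partial\alpha=b^*$.

\begin{Lemma}\label{same}
For these lifts, the connecting morphism of \cite{YG} is the map \eqref{psi}.
\end{Lemma}

\begin{proof}
The map \eqref{psi} vanishes on $A^i$ by \eqref{consistent}. On $b\in\ker g^i$ its value is $\lambda^{i+1}\Gamma^ib$, which by the definition of $\lambda^{i+1}$ is the class of $\Gamma^ib-\alpha$.
\end{proof}

\subsection{Isomorphism of the local and global modules}\label{isomorphism}

We return to arbitrary lifts and prove Theorem \ref{intro} in the following explicit form.

\begin{Theorem}\label{main}
The maps $\Phi^i:L^i\oplus Q^i\to H_n(\Rips^i)$ given by
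\[
\Phi^i(\lambda^im,\,y)=\eta^i(m+s\,\Gamma^iy),\qquad m\in M^i,\ y\in Q^i,
\]
form an isomorphism of persistence modules $\V_\Psi\to\V$.
\end{Theorem}

\begin{proof}
Since $\Gamma^i$ is a right inverse of $\pi^i$ and $\ker\pi^i=M^i$, the map $(m,y)\mapsto m+s\Gamma^iy$ is an isomorphism $M^i\oplus Q^i\to W^i$. It carries $T^i\oplus0$ onto $T^i$. Dividing by these subspaces and using parts (a) and (c) of Lemma \ref{flag}, we find that $\Phi^i$ is well defined and bijective.

In $W^{i+1}$ we have the identity
\[
m+s\,\Gamma^iy=\Bigl(m+s\,\bigl(\Gamma^iy-\Gamma^{i+1}g^iy\bigr)\Bigr)+s\,\Gamma^{i+1}g^iy.
\]
Put $x=\lambda^im$. The term in large parentheses lies in $M^{i+1}$, and by \eqref{natural} and \eqref{psi} its image under $\lambda^{i+1}$ is $f^ix+s\psi^iy$. Applying $\eta^{i+1}$ to both sides gives
\[
\iota^i_*\Phi^i(x,y)=\Phi^{i+1}(f^ix+s\,\psi^iy,\ g^iy)=\Phi^{i+1}\Psi^i(x,y).\qedhere
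\]
\end{proof}

By Lemmas \ref{threshold} and \ref{same}, this proves the main theorem of \cite{YG} for all $\epsilon_N<\epsilon_*$ and for all choices permitted by its construction.

\begin{Example}
Let $P$ consist of $a=(-3,0)$, $b=(-2,-4)$, $c=(2,-4)$, $d=(3,0)$, and $p=(0,4)$, covered by $U_1=\{a,p,d\}$ and $U_2=\{a,b,c,d\}$. Take $n=1$. At scale $\epsilon_1=5$ the Rips complex is a pentagon, so that $L^1=0$ and $Q^1=\K$. A generator $y$ has the lift $\Gamma^1y=(dp+pa,\ ab+bc+cd)$. At scale $\epsilon_2=6$ the edge $ad$ and the triangle $adp$ appear, so that $L^2=\K$ and $Q^2=0$. Subtracting $\alpha=(-ad,\,ad)$ from $\Gamma^1y$ shows that $\psi^1y$ is the class of
\[
(ad+dp+pa,\ \ ab+bc+cd-ad).
\]
The first component bounds and the second generates $L^2$. Thus $\psi^1$ follows the loop as it passes into a single patch, and $\V_\Psi$ has one bar spanning both scales.
\end{Example}

\section{Application: Multiparameter Persistence}\label{application}

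The proof compared only two scales at a time, so the scales need not be linearly ordered. Let $X$ be a simplicial complex covered by finitely many subcomplexes $X_v$ with no triple overlaps. Let $(X^i)_{i\in I}$ be an increasing family of subcomplexes indexed by a poset $I$. Define $L^i$ and $Q^i$ from the patches $X^i\cap X_v$ and their overlaps, with induced maps $f^{ik}$ and $g^{ik}$ for $i\le k$. Choose any lifts $\Gamma^i$.

\begin{Corollary}
The spaces $L^i\oplus Q^i$, with the maps
\[
\Psi^{ik}(x,y)=\bigl(f^{ik}x+s\,\lambda^k(\Gamma^iy-\Gamma^kg^{ik}y),\ g^{ik}y\bigr),\qquad i\le k,
\]
form a functor on $I$ isomorphic to $i\mapsto H_n(X^i)$.
\end{Corollary}

\begin{proof}
Lemmas \ref{exact} and \ref{flag} use only that each simplex lies in one patch or two. The proof of Theorem \ref{main}, with $k$ in place of $i+1$, gives $\Psi^{ik}=(\Phi^k)^{-1}\iota^{ik}_*\Phi^i$, where $\iota^{ik}$ is the inclusion $X^i\hookrightarrow X^k$. Both functoriality and the isomorphism follow.
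\end{proof}

This applies to zigzags of inclusions, and to the bifiltration of a point cloud by density and distance at distances below $\epsilon_*$. The rule that $\psi$ should vanish on a complement of $\ker g$ does not extend to this generality.

\begin{Example}
Let $X$ be a graph made of three internally disjoint paths $\gamma_0,\gamma_1,\gamma_2$ between the same two vertices, covered by $\gamma_0$ and $\gamma_1\cup\gamma_2$. Take $n=1$ and the zigzag
\[
\gamma_0\cup\gamma_1\ \hookrightarrow\ X\ \hookleftarrow\ \gamma_0\cup\gamma_2.
\]
At each index the patches are connected and the overlap is the same pair of points. Hence $L=(0\to\K\leftarrow0)$ and $Q=(\K\xrightarrow{1}\K\xleftarrow{1}\K)$. The maps of $Q$ are injective, so that rule gives $\psi=0$ and the module $L\oplus Q$, whose two arrows have the same image. But the two circles span different lines in $H_1(X)$. The connecting morphism must therefore be nonzero on a class that survives in $Q$, as formula \eqref{psi} allows.
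\end{Example}

\appendix
\section{Proof of Lemma \ref{threshold}}\label{appendix}

The threshold of \cite[Appendix A]{YG} is $\epsilon_*=\min_{p\in P}K_p$, where $K_p$ is defined as follows and empty minima are infinite. If $p$ belongs to just one cover set $U$, then $K_p$ is the distance from $p$ to $P\setminus U$. If $p$ belongs to two sets $U$ and $U'$, then $K_p=\min(K_p',K_p'')$. Here $K_p'$ is the distance from $p$ to $P\setminus(U\cup U')$, and $K_p''$ is the least value of $d(q,q')$ over points $q\notin U$ and $q'\notin U'$ of $P$ that are both at distance less than $K_p'$ from $p$.

\begin{proof}
Let $\omega$ be a simplex of $\Rips^N$ and $p$ a vertex of $\omega$, so that $\operatorname{diam}\omega\le\epsilon_N<K_p$. If $p$ belongs only to $U$, then $\omega\subseteq U$. Suppose that $p\in U\cap U'$ and that $\omega$ has vertices $q\notin U$ and $q'\notin U'$. Both are at distance less than $K_p'$ from $p$, so $K_p\le K_p''\le d(q,q')\le\operatorname{diam}\omega$, a contradiction. Hence $\omega\subseteq U$ or $\omega\subseteq U'$.
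\end{proof}

\end{document}
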